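\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\iiPoms}{\mathsf{iiPoms}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Lang}{\mathsf{Lang}}
\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\Post}{\mathsf{Post}}
\newcommand{\suff}{\mathsf{suff}}
\newcommand{\pref}{\mathsf{pref}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\evord}{\dashrightarrow}
\newcommand{\subsu}{\sqsubseteq}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\lquo}{\backslash}
\newcommand{\eqcl}[1]{\langle #1\rangle}

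\title{A Short Proof of the Myhill-Nerode Theorem\\
for Higher-Dimensional Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of Fahrenberg and
Ziemia\'nski that an ipomset language is recognised by a finite
higher-dimensional automaton (HDA) precisely when it has finitely many prefix
quotients. To obtain a finite HDA, we take an infinite one, colour each cell
by the quotients of the ipomsets which reach it, and merge cells whose
corresponding faces have equal colours. For the converse we sort the steps of
a path. Both arguments use only the definitions.
\end{abstract}

\section{Introduction}

Higher-dimensional automata (HDAs) are a model of concurrency due to Pratt and
van Glabbeek \cite{Pratt,Glabbeek}. Besides states and transitions they have
squares, cubes and so on, in which several events run at once. Their languages
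are sets of interval pomsets with interfaces, or ipomsets \cite{Lang}, and
admit a Kleene theorem \cite{Kleene}. Fahrenberg and Ziemia\'nski \cite{FZ}
proved that they also admit a Myhill-Nerode theorem: a language is regular
exactly when it has finitely many prefix quotients, or equivalently, finitely
many suffix quotients.

The main obstacle in the proof is that every cell of an HDA must have a full
set of compatible faces, whereas prefix quotients say nothing about how to
undo the start of an event. In \cite{FZ}, cells are equivalence classes of
ipomsets, and lower faces are obtained by deleting events. Auxiliary cells are
added where deletion is not allowed. One then has to check that the faces are
well-defined, verify the precubical identities, and determine which cells lie
on accepting paths. The opposite implication relies on results of \cite{Lang}
which translate paths into maps out of track objects.

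Erlich, Ledent and Ziemia\'nski \cite{ELZ} have recently adapted the
construction of \cite{FZ} to finite modules over the category of ipomsets. The
obstacle does not arise for automata on graph alphabets, which have a
Myhill-Nerode theorem of their own \cite{BF}, and it can be avoided by passing
to partial HDAs, where faces may be missing \cite{Variants}. Neither of these
models yields an HDA directly.

Our contribution is a proof in which no faces have to be constructed from
quotients. Every language is recognised by some, usually infinite, HDA, for
the simple reason that HDAs are closed under arbitrary disjoint unions. We
colour the cells of such an HDA by sets of prefix quotients and merge those
which look alike together with their faces. The result inherits its face maps
and their identities. It is finite because a cube has finitely many faces, and
its correctness is the same induction as for word automata. Thus we need no
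deletion of events, no auxiliary cells and no analysis of essential cells. For
the opposite implication we replace the results on maps out of track objects
by exchanges of adjacent steps.

Several ingredients are borrowed. Track objects and their languages come from
\cite{Lang}, where it is also shown that finite languages are regular. Merging
states according to the quotients which reach them is close to the morphism
from a word automaton to the universal automaton \cite{Conway,LS} and to
filtration in modal logic \cite{BRV}. The idea of comparing faces as well as
cells is present in the strong equivalence of \cite{FZ}. The statement of
Lemma~\ref{l:split} and its use are also from \cite{FZ}, and the rearranging
of steps by which we prove it is in the spirit of \cite{Presenting}. We prove
all that we use beyond the basic definitions.

Section~\ref{s:ipomsets} fixes notation for ipomsets. Section~\ref{s:hda}
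recalls HDAs and contains three lemmas on paths, and Section~\ref{s:mn} proves
the theorem.

\section{Pomsets with interfaces}
\label{s:ipomsets}

Our definitions are those of \cite{FZ}. Fix a finite alphabet $\Sigma$. A
\emph{conclist} is a finite, totally ordered, $\Sigma$-labelled set.
Isomorphisms of conclists are unique, and we identify isomorphic conclists.

An \emph{iposet} is a finite $\Sigma$-labelled set $P$ of \emph{events} with
two strict partial orders, the \emph{precedence} $<$ and the \emph{event
order} $\evord$, a set $S_P$ of $<$-minimal \emph{source} events, and a set
$T_P$ of $<$-maximal \emph{target} events. Distinct events which are
incomparable under $<$ are \emph{concurrent}, and they must be comparable
under $\evord$. Hence every $<$-antichain, in particular each of the
\emph{interfaces} $S_P$ and $T_P$, is a conclist. All iposets are assumed to
be \emph{interval}: there are real numbers $b(p)\le e(p)$, for $p\in P$, such
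that
\begin{equation}
\label{e:interval}
  p<q \iff e(p)<b(q).
\end{equation}

We write $P\subsu Q$, and say that $Q$ \emph{subsumes} $P$, if there is a
bijection $f:P\to Q$ which respects labels and both interfaces, such that
$f(p)<f(q)$ implies $p<q$, and $p\evord q$ implies $f(p)\evord f(q)$ for
concurrent $p,q$. Invertible subsumptions are \emph{isomorphisms}; note that
they take account of the event order only between concurrent events. An
\emph{ipomset} is an isomorphism class of iposets, and $\iiPoms$ is the set of
all ipomsets. For $L\subseteq\iiPoms$ put
$L\down=\{P\mid P\subsu Q\text{ for some }Q\in L\}$. A \emph{language} is a
set $L\subseteq \iiPoms$ with $L\down=L$.

The \emph{gluing} $PQ$ is defined when $T_P$ and $S_Q$ are the same conclist.
Name the events so that $P\cap Q=T_P=S_Q$. Then $PQ$ has events $P\cup Q$,
sources $S_P$ and targets $T_Q$. Its event order is generated by those of $P$
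and $Q$, and its precedence is given by
\begin{equation}
\label{e:glue}
  p<q \iff p<_P q,\ \text{ or }\ p<_Q q,\ \text{ or }\
  (p\notin Q\text{ and }q\notin P).
\end{equation}
Gluing is associative. Since the events of $P\cap Q$ are maximal in $P$ and
minimal in $Q$, we read off from \eqref{e:glue} that
\begin{itemize}
\item[(G1)] no event of $Q$ precedes an event of $P$ in $PQ$;
\item[(G2)] the factors $P$ and $Q$ are determined by their sets of events:
  they are the restrictions of $PQ$ to these sets, with common interface
  $P\cap Q$.
\end{itemize}

For a conclist $U$ and $A\subseteq U$, the \emph{starter} ${}_A{\uparrow}U$
and the \emph{terminator} $U{\downarrow}_A$ are the ipomsets on $U$ with empty
precedence whose source and target interfaces are $(U-A,U)$ and $(U,U-A)$,
respectively. For $A=\emptyset$ both are equal to $\id_U$, an identity for
gluing.

\section{Higher-dimensional automata and their languages}
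\label{s:hda}

\subsection{Precubical sets and HDAs}

A \emph{precubical set} is a set $X$ of \emph{cells}, each with a conclist
$\ev(x)$ of \emph{active} events, called its \emph{type}. For all disjoint
$A,B\subseteq\ev(x)$, the cell $x$ has a \emph{face} $\delta_{A,B}(x)$ of type
$\ev(x)-(A\cup B)$, in which the events of $A$ have not yet started and those
of $B$ have terminated. Faces obey the \emph{precubical
identities}\footnote{This is the usual definition as a presheaf
\cite{Lang,Kleene}, in the notation of \cite{Variants}. In \cite{FZ} only the
commutation of face maps is displayed; the remaining identities are used there
when consecutive steps are combined.}
\begin{equation}
\label{e:precubical}
  \delta_{\emptyset,\emptyset}(x)=x,\qquad
  \delta_{C,D}(\delta_{A,B}(x))=\delta_{A\cup C,B\cup D}(x).
\end{equation}
We abbreviate $\delta^0_A=\delta_{A,\emptyset}$ and
$\delta^1_B=\delta_{\emptyset,B}$. The \emph{dimension} of $x$ is $|\ev(x)|$.
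An \emph{HDA} is a precubical set, finite or infinite, with distinguished sets
of \emph{start} and \emph{accept} cells.

\subsection{Paths and their labels}

An \emph{upstep} leads from $\delta^0_A(x)$ to $x$; it \emph{starts} the
events in $A$ and has label ${}_A{\uparrow}\ev(x)$. A \emph{downstep} leads
from $x$ to $\delta^1_B(x)$; it \emph{terminates} the events in $B$ and has
label $\ev(x){\downarrow}_B$. A \emph{path} $\alpha$ is a sequence of cells
$x_0,\dotsc,x_n$ together with a step from each cell to the next. Its
\emph{label} $\ev(\alpha)$ is the gluing of the labels of its steps, or
$\id_{\ev(x_0)}$ if $n=0$.

A path is \emph{accepting} if it leads from a start cell to an accept cell,
and $\Lang(X)$ is the set of labels of accepting paths in $X$. A language is
\emph{regular} if it equals $\Lang(X)$ for some finite HDA $X$. For a cell
$x$, let $\Pre(x)$ be the set of labels of paths from a start cell to $x$, and
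$\Post(x)$ the set of labels of paths from $x$ to an accept cell.

We name the events along a path as gluing does: an event keeps its name while
it stays active, and every event which is started gets a new name. So the
events of $\ev(\alpha)$ are those which are active in some $x_i$, and its
interfaces are $\ev(x_0)$ and $\ev(x_n)$.

\begin{lemma}
\label{l:label}
We have $p<q$ in $\ev(\alpha)$ if and only if some step of $\alpha$ terminates
$p$ and a later step starts $q$. Any two concurrent events are active together
in some cell $x_i$ of $\alpha$ and are ordered as in $\ev(x_i)$.
\end{lemma}

\begin{proof}
Use induction on $n$ and \eqref{e:glue}. Appending a downstep adds neither
events nor order. Appending an upstep adds the events it starts. Each of these
is preceded by exactly the events terminated so far and is concurrent with the
other events of $\ev(x_n)$, in the order of that conclist.
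\end{proof}

By \eqref{e:precubical}, consecutive upsteps which start $A$ and $B$ can be
combined into one which starts $A\cup B$, and an upstep can be divided along
any partition of the events it starts. The same holds for downsteps. These
operations change neither the endpoints nor the label of a path. By combining
and then dividing, we may therefore \emph{exchange} two consecutive upsteps,
or two consecutive downsteps.

\begin{lemma}
\label{l:split}
If there is a path from $x$ to $y$ with label $PQ$, then for some cell $z$
there are paths from $x$ to $z$ with label $P$ and from $z$ to $y$ with
label $Q$.
\end{lemma}

\begin{proof}
After dividing steps and dropping empty ones, each step of the given path
starts or terminates a single event of $PQ$. Call a step \emph{early} if it
starts an event in $P$ or terminates an event outside $Q$, and \emph{late}
otherwise. Suppose that a late step is directly followed by an early one.
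\begin{itemize}
\item If the late step starts $q$ and the early step terminates $p$, then
  $p\notin Q$ and $q\notin P$. So $p<q$ by \eqref{e:glue}, contrary to
  Lemma~\ref{l:label}.
\item If the late step terminates $q$ and the early step starts $p$, then
  $q\in Q$ and $p\in P$. But $q<p$ by Lemma~\ref{l:label}, contrary to (G1).
\end{itemize}
Hence both are upsteps or both are downsteps, and we may exchange them. Each
such exchange lowers the number of pairs of a late step and a subsequent early
step. We thus arrive at a path from $x$ to $y$ with label $PQ$ which consists
of a path $\alpha$ of early steps followed by a path $\beta$ of late steps.

Now $\alpha$ begins with $S_P$ active, starts the events of $P-S_P$ and
terminates those of $P-Q$. Then $\beta$ begins with $P\cap Q$ active and
starts the events of $Q-P$. So their sets of events are $P$ and $Q$, and (G2)
gives $\ev(\alpha)=P$ and $\ev(\beta)=Q$.
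\end{proof}

\subsection{Track objects}

We recall from \cite{Lang} the HDA which executes a given ipomset. A cell
records for each event whether it is waiting ($0$), active ($*$) or finished
($1$).

\begin{definition}
The cells of the \emph{track object} $\square^P$ of an ipomset $P$ are the
functions $x:P\to\{0,*,1\}$ such that
\begin{equation}
\label{e:track}
  p<q \text{ and } x(q)\ne 0 \implies x(p)=1.
\end{equation}
The type of $x$ is the antichain $x^{-1}(*)$, and $\delta_{A,B}$ changes the
values on $A$ to $0$ and those on $B$ to $1$. The only start cell is $*$ on
$S_P$ and $0$ elsewhere. The only accept cell is $*$ on $T_P$ and $1$
elsewhere.
\end{definition}

Replacing a value $*$ by $0$ or $1$ preserves \eqref{e:track}, and
\eqref{e:precubical} is immediate, so $\square^P$ is an HDA.

\begin{lemma}
\label{l:track}
$P\in\Lang(\square^P)\subseteq\{P\}\down$.
\end{lemma}

\begin{proof}
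Let $\alpha$ be an accepting path. Steps change values only from $0$ to $*$
and from $*$ to $1$, so every element of $P$ is active during exactly one
stretch of $\alpha$. Hence $\ev(\alpha)$ has the events, labels and interfaces
of $P$, and by Lemma~\ref{l:label} its concurrent events are ordered as in
$P$. If $p<_P q$, then neither $q$ is a source nor $p$ a target, and
\eqref{e:track} forces $\alpha$ to terminate $p$ before it starts $q$. By
Lemma~\ref{l:label}, $\ev(\alpha)\subsu P$.

To obtain $P$ itself, choose $b$ and $e$ as in \eqref{e:interval}. As sources
are minimal and targets maximal, we may reset $b$ to $-\infty$ on $S_P$ and
$e$ to $+\infty$ on $T_P$. Beginning at the start cell, go through the finite
values $t$ of $b$ and $e$ in increasing order. For each $t$, first start the
events in $b^{-1}(t)$ and then terminate those in $e^{-1}(t)$. In this way $p$
is terminated before $q$ is started exactly when $e(p)<b(q)$, that is, when
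$p<_P q$. So all functions visited satisfy \eqref{e:track}. They form an
accepting path, whose label is $P$ by Lemma~\ref{l:label}.
\end{proof}

\begin{corollary}
\label{c:infinite}
Every language $L$ is the language of a possibly infinite HDA.
\end{corollary}

\begin{proof}
Take the disjoint union of the $\square^P$ for $P\in L$. By
Lemma~\ref{l:track}, its language contains $L$ and is contained in $L\down=L$.
\end{proof}

\section{Myhill-Nerode theorem}
\label{s:mn}

The \emph{prefix} and \emph{suffix quotients} of a language $L$ are the sets
\[
  P\lquo L=\{Q\mid PQ\in L\},\qquad L/Q=\{P\mid PQ\in L\},
\]
where $PQ\in L$ includes the condition that $PQ$ be defined. Let $\suff(L)$ be
the set of all $P\lquo L$, and $\pref(L)$ the set of all $L/Q$. If $PR$ is
defined, then associativity gives
\begin{equation}
\label{e:action}
  (PR)\lquo L=R\lquo(P\lquo L).
\end{equation}

\begin{theorem}[{\cite[Theorem~5.2]{FZ}}]
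\label{t:MN}
The following properties of a language $L$ are equivalent:
\begin{itemize}
\item[\rm(a)] $L$ is regular;
\item[\rm(b)] $\suff(L)$ is finite;
\item[\rm(c)] $\pref(L)$ is finite.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of {\rm (b)$\iff$(c)}]
We have $L/Q=\{P\mid Q\in P\lquo L\}$, so $L/Q$ depends only on which members
of $\suff(L)$ contain $Q$. Thus (b) implies (c), and the converse is
symmetric.
\end{proof}

\begin{proof}[Proof of {\rm (a)$\implies$(b)}]
Let $L=\Lang(X)$ with $X$ finite. By Lemma~\ref{l:split} and concatenation of
paths,
\[
  P\lquo L=\bigcup\{\Post(z)\mid z\in X,\ P\in\Pre(z)\}.
\]
There are at most $2^{|X|}$ such unions.
\end{proof}

\subsection{HDA construction}

It remains to derive (a) from (b). Let $\suff(L)$ be finite, and use
Corollary~\ref{c:infinite} to choose an HDA $Y$ with $\Lang(Y)=L$.

We first bound the dimension of $Y$. All ipomsets in a quotient $P\lquo L$
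have the same source interface $T_P$. Hence there is a number $d$ such that
$|S_Q|\le d$ whenever $Q$ belongs to a member of $\suff(L)$. If a cell $y$
lies on an accepting path, and $P$ and $Q$ label the parts before and after
$y$, then $Q\in P\lquo L$ and $S_Q=\ev(y)$, so $|\ev(y)|\le d$. We may
therefore discard all cells of dimension above $d$. What remains is closed
under faces and has the same accepting paths; we still call it $Y$.

\begin{definition}
The \emph{colour} of a cell $y\in Y$ is the set
\[
  \col(y)=\{P\lquo L\mid P\in\Pre(y)\}\subseteq\suff(L).
\]
We write $y\approx z$ if $\ev(y)=\ev(z)$ and
\[
  \col(\delta_{A,B}(y))=\col(\delta_{A,B}(z))
  \quad\text{for all disjoint } A,B\subseteq\ev(y).
\]
The equivalence class of $y$ is denoted $\eqcl{y}$.
\end{definition}

Taking $A=B=\emptyset$ shows that equivalent cells have the same colour. Let
$X=Y/{\approx}$, with
\[
  \ev(\eqcl{y})=\ev(y),\qquad
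  \delta_{A,B}(\eqcl{y})=\eqcl{\delta_{A,B}(y)}.
\]
Its start cells are the classes of start cells of $Y$, and its accept cells
are the classes of accept cells of $Y$.

\begin{example}
We illustrate the definition on two languages from \cite{FZ}, with $Y$ the
union of track objects. For $L=\{aa,ab,ba\}$, $Y$ consists of three chains of
two edges each. The second edges of $aa$ and $ba$ have the same type and
colour. They are not merged, because their lower faces have the different
colours $\{a\lquo L\}$ and $\{b\lquo L\}$. The quotient $X$ is the minimal
trim deterministic automaton of $L$, with four states and five edges.

For $L=\{a\parallel b,\,ab,\,ba,\,abc\}$, where $a\parallel b$ consists of two
concurrent events, the last vertex of the square $\square^{a\parallel b}$ is
reached by $a\parallel b$, $ab$ and $ba$. Its colour
$\{\{\epsilon\},\{\epsilon,c\}\}$ contains two quotients.
\end{example}

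\subsection{\texorpdfstring{$X$}{X} is well-defined and finite}

\begin{lemma}
\label{l:finite}
$X$ is a finite HDA.
\end{lemma}

\begin{proof}
By \eqref{e:precubical}, a face of a face is a face, so $y\approx z$ implies
$\delta_{A,B}(y)\approx\delta_{A,B}(z)$. The face maps of $X$ are therefore
well-defined, and they inherit \eqref{e:precubical} from $Y$. A class is
determined by a conclist with at most $d$ events and a family of at most $3^d$
subsets of $\suff(L)$, which leaves finitely many possibilities.
\end{proof}

\subsection{\texorpdfstring{$X$ recognises $L$}{X recognises L}}

Merging cells creates new paths, but the next lemma shows that it brings no
new quotients to any cell.

\begin{lemma}
\label{l:colour}
If $\alpha$ is a path in $X$ from a start cell to $\eqcl{y}$, then
$\ev(\alpha)\lquo L\in\col(y)$.
\end{lemma}

\begin{proof}
The claim does not depend on the representative $y$. We use induction on the
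length of $\alpha$. If there are no steps, take $y$ to be a start cell of $Y$;
then $\ev(\alpha)=\id_{\ev(y)}\in\Pre(y)$.

Otherwise, $\alpha$ is a path $\beta$ followed by a step with some label $R$.
This step joins a cell of $X$ and one of its faces. Choosing a representative
of that cell and taking its corresponding face, we obtain a step in $Y$ with
label $R$, from $z$ to $y$ say, such that $\beta$ ends in $\eqcl{z}$ and
$\alpha$ in $\eqcl{y}$. By induction, $\ev(\beta)\lquo L=P\lquo L$ for some
$P\in\Pre(z)$. Then $PR\in\Pre(y)$, and by \eqref{e:action},
\[
  \ev(\alpha)\lquo L
  =R\lquo(\ev(\beta)\lquo L)
  =R\lquo(P\lquo L)
  =(PR)\lquo L\in\col(y). \qedhere
\]
\end{proof}

\begin{proposition}
\label{p:lang}
$\Lang(X)=L$.
\end{proposition}

\begin{proof}
The map $y\mapsto\eqcl{y}$ sends accepting paths of $Y$ to accepting paths of
$X$ with the same labels, so $L\subseteq\Lang(X)$. Conversely, let $\alpha$ be
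an accepting path in $X$. It ends in $\eqcl{y}$ for some accept cell $y$ of
$Y$. By Lemma~\ref{l:colour}, $\ev(\alpha)\lquo L=P\lquo L$ for some
$P\in\Pre(y)\subseteq L$. This quotient contains $\id_{\ev(y)}$, whence
$\ev(\alpha)\in L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:MN}, {\rm (b)$\implies$(a)}]
The HDA $X$ is finite by Lemma~\ref{l:finite} and recognises $L$ by
Proposition~\ref{p:lang}.
\end{proof}

\section{Conclusion and further work}

We have derived the Myhill-Nerode theorem for HDAs from the definitions, for
arbitrary languages and arbitrary interfaces. The two hypotheses of the harder
implication do separate jobs: closure under subsumption provides some HDA for
the language, and finiteness of $\suff(L)$ makes it collapse to a finite one.
Since $Y$ was arbitrary, the proof also shows that every HDA of bounded
dimension with a regular language has a finite quotient with the same
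language.

We have made no attempt to keep $X$ small, and we have not treated the results
of \cite{FZ} on determinism and on HDAs with interfaces. The merging argument
uses little about cubes except that each has finitely many faces, so it would
be natural to try it on the variants of HDAs studied in \cite{SZ}.

\begin{thebibliography}{99}

\bibitem{Presenting}
A.~Amrane, H.~Bazille, E.~Clement, U.~Fahrenberg and K.~Ziemia\'nski.
Presenting interval pomsets with interfaces.
In \emph{RAMiCS}, 2024. arXiv:2403.16626.

\bibitem{Variants}
H.~Bazille, J.~Dubut, U.~Fahrenberg and K.~Ziemia\'nski.
Variants of higher-dimensional automata. arXiv:2601.17537, 2026.

\bibitem{BF}
H.~Bazille and U.~Fahrenberg.
Automata on graph alphabets. arXiv:2602.10036, 2026.

\bibitem{BRV}
P.~Blackburn, M.~de Rijke and Y.~Venema.
\emph{Modal Logic}. Cambridge University Press, 2001.

\bibitem{Conway}
J.~H.~Conway.
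\emph{Regular Algebra and Finite Machines}. Chapman and Hall, 1971.

\bibitem{ELZ}
E.~Erlich, J.~Ledent and K.~Ziemia\'nski.
Algebraic characterization of FO-definable languages of higher-dimensional
automata. In \emph{CONCUR}, 2026. arXiv:2605.25253.

\bibitem{Lang}
U.~Fahrenberg, C.~Johansen, G.~Struth and K.~Ziemia\'nski.
Languages of higher-dimensional automata.
\emph{Mathematical Structures in Computer Science} 31(5), 2021.
arXiv:2103.07557.

\bibitem{Kleene}
U.~Fahrenberg, C.~Johansen, G.~Struth and K.~Ziemia\'nski.
Kleene theorem for higher-dimensional automata.
\emph{Logical Methods in Computer Science} 20(4), 2024. arXiv:2202.03791.

\bibitem{FZ}
U.~Fahrenberg and K.~Ziemia\'nski.
Myhill-Nerode theorem for higher-dimensional automata.
\emph{Fundamenta Informaticae} 192(3--4), 2024. arXiv:2210.08298.

\bibitem{Glabbeek}
R.~J.~van Glabbeek.
On the expressiveness of higher dimensional automata.
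\emph{Theoretical Computer Science} 356(3), 2006.

\bibitem{LS}
S.~Lombardy and J.~Sakarovitch.
The universal automaton.
In \emph{Logic and Automata: History and Perspectives}.
Amsterdam University Press, 2008.

\bibitem{Pratt}
V.~R.~Pratt.
Modeling concurrency with geometry. In \emph{POPL}, 1991.

\bibitem{SZ}
G.~Struth and K.~Ziemia\'nski.
Track objects in cubical presheaf automata. arXiv:2610.16376, 2026.

\end{thebibliography}

\end{document}
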